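\documentclass{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Searching with Many Lies: Exact Asymptotics for the R\'enyi--Ulam Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the R\'enyi--Ulam game one of $M$ objects has to be identified by yes--no questions, up to $k$ of which may be answered falsely. We solve the game asymptotically when lies are frequent. For $k\ge u/\sqrt5$, the largest set that can be searched with $3k+u$ questions has size $(c_*+o(1))\sqrt u\,\varphi^u$ as $u\to\infty$, where $\varphi$ is the golden ratio and $c_*=2\sqrt\pi\,5^{-1/4}\varphi^{-3/2}$. Consequently, for $k\ge0.645\log_2M$, Berlekamp's lower bound on the number of questions is off by at most one for large $M$, and is the exact answer for all $M$ outside a set of density zero. We also obtain asymptotically perfect binary feedback codes at an infinite sequence of positive error fractions. The proof steers the game along its fluid limit until it fits under a traveling wave.
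\end{abstract}

\section{Introduction}

How many yes--no questions are needed to find one of $M$ objects if up to $k$ of the answers may be lies? The question goes back to R\'enyi~\cite{renyi} and Ulam~\cite{ulam}. In an equivalent form it was studied by Berlekamp~\cite{ber64,ber68}, who asked for the largest binary code of length $n$ that corrects $k$ errors with the help of noiseless feedback. We write $Q(M,k)$ for the least number of questions, and $M^*(n,k)$ for the largest number of objects that can be handled with $n$ questions. Neither function is known in general; see the survey by Pelc~\cite{pelc02}.

Exact results have been available when one of the parameters is fixed. The cases of one, two and three lies were treated by Pelc~\cite{pelc87}, Guzicki~\cite{guzicki} and Deppe~\cite{deppe}. Spencer~\cite{spencer} solved the game for every fixed $k$ and all sufficiently large $M$. In the other direction, Hill, Karim and Berlekamp~\cite{hkb} found $Q(2^{20},k)$ for every $k$; see also the thesis of desJardins~\cite{desjardins}. General estimates whose error grows with $k$ are given in Rivest, Meyer, Kleitman, Winklmann and Spencer~\cite{rivest} and in Dagan, Filmus, Kane and Moran~\cite{dagan}.

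Closest to this paper is the work on a number of lies proportional to $n$. Berlekamp~\cite{ber64,ber68} proved two upper bounds on $M^*(n,k)$, the volume bound and the translation bound. The second takes over when $k/n$ exceeds $(3-\sqrt5)/4$. Using infinite tables of winning positions, he showed that in this range it has the correct exponential growth rate. Schalkwijk~\cite{schalkwijk} gave simple strategies attaining the rate of the volume bound at a discrete set of error fractions, and Zigangirov~\cite{zigangirov} completed the determination of the rate. The rubber method of Ahlswede, Deppe and Lebedev~\cite{adl} handles a number of objects of order $\varphi^u$ with $3k+u$ questions, where $\varphi=(1+\sqrt5)/2$.

A growth rate does not determine the number of questions. One question changes the number of objects only by a bounded factor, so even a constant-factor estimate of $M^*$ can leave $Q(M,k)$ undecided for a positive fraction of all $M$. We know of no earlier result that gives $M^*(n,k)$ up to a factor $1+o(1)$ when $M^*$ is unbounded and $k$ is at least a constant multiple of $n$. We prove the following.
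\begin{itemize}
\item Throughout the range of the translation bound, $M^*(n,k)$ is asymptotically equal to that bound as $n-3k\to\infty$.
\item In the same range $Q(M,k)$ is given by an explicit formula for almost all $M$, and for almost all powers of two. For the remaining large $M$ it is determined up to one question.
\item For each integer $g\ge3$ we find the asymptotically largest set that can be searched with $u+gk$ questions when the number $k$ of lies is not known in advance. As a consequence, the volume bound is attained up to a factor $1+o(1)$ at each of Schalkwijk's error fractions.
\end{itemize}
The remaining error fractions below $(3-\sqrt5)/4$ are not settled here.

We view the objects as particles that jump forward whenever an answer contradicts them. If particles could be cut in half, their profile would solve a linear equation, the fluid limit of the game. Berlekamp's tables are integer-valued traveling waves for this dynamics, and fitting the initial state under a wave after a few exact bisections loses only a constant factor. To remove that factor one has to follow the fluid limit almost until the edge of the wave arrives, long after exact bisection has become impossible. The new ingredient is a way of doing so. Particles left over by rounding are set aside, and the rest are split with a small bias, chosen so that any answer favoring the leftovers shrinks the bulk. Comparing a liar game with its fluid limit is also the approach of Cooper and Ellis~\cite{cooper} to the covering version of the game. Betting against atypical play is a standard device of game-theoretic probability, see Shafer and Vovk~\cite{shafer}.

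Section~\ref{sec:model} fixes the rules and the notation, and Section~\ref{sec:results} contains the results, followed by some open questions. Berlekamp's upper bounds are recalled, with proofs, in Section~\ref{sec:upper}. The traveling waves are the subject of Section~\ref{sec:waves}. The strategy is constructed in Section~\ref{sec:fluid}, where the proofs of the results are completed.

\section{The model}\label{sec:model}

There are two players, Paul and Carole, and $M$ candidates, which we also call particles. In each round Paul names a set of candidates and Carole says yes or no. A yes contradicts the candidates outside the set, and a no contradicts those inside it. The \emph{position} of a candidate is the number of answers that have contradicted it, and \emph{time} is the number of rounds played. Paul wins the game with $n$ questions and $k$ lies if, whatever the answers, at most one candidate has position at most $k$ at time $n$.

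The \emph{state} is the sequence $x$, where $x(l)$ is the number of particles at position $l$. A question is a decomposition $x=a+b$ into sequences of non-negative integers, with $a$ describing the set named by Paul. The next state is
\begin{equation}\label{eq:step}
a(l)+b(l-1)\quad\text{after a yes},\qquad b(l)+a(l-1)\quad\text{after a no}.
\end{equation}
In terms of generating functions $x(z)=\sum_lx(l)z^l$, the two outcomes are $a+zb$ and $b+za$.

It is convenient to allow negative positions and infinitely many particles, provided that each $x(l)$ is finite and $x(l)=0$ for all sufficiently negative $l$. Inequalities between sequences are understood position by position. If $x\le x'$, then Paul can play from $x$ as he would from $x'$, by imagining the missing particles. Finally, we write
\[
V(n,k)=\sum_{i=0}^k\binom ni .
\]

\section{Results}\label{sec:results}

Berlekamp's bounds, Lemmas~\ref{lem:volume} and~\ref{lem:translation} below, combine to the statement that for $M\ge3$,
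\begin{equation}\label{eq:B}
Q(M,k)\ \ge\ B(M,k):=\max_{0\le i\le k}\Big(3(k-i)+\min\{n:\ M\,V(n,i)\le2^n\}\Big).
\end{equation}
Our first theorem gives the size of the largest searchable set when lies are frequent. Let
\[
c_*=2\sqrt\pi\,5^{-1/4}\varphi^{-3/2}=1.1518\dots
\]

\begin{theorem}\label{thm:ulam}
As $u\to\infty$, uniformly in $k\ge\lfloor u/\sqrt5\rfloor$,
\[
M^*(3k+u,k)=\Big(1+O\Big(\sqrt{\tfrac{\log u}{u}}\Big)\Big)\,c_*\sqrt u\,\varphi^u .
\]
\end{theorem}

With $n=3k+u$, the inequality $k\ge u/\sqrt5$ is the same as $k/n\ge(3-\sqrt5)/4$. Inverting the formula gives the number of questions. Put
\[
\xi(M)=\log_\varphi M-\tfrac12\log_\varphi\log_\varphi M-\log_\varphi c_* .
\]

\begin{corollary}\label{cor:exact}
There is a constant $C$ such that, with $\delta(M)=C\sqrt{\log\log M/\log M}$,
\begin{equation}\label{eq:sandwich}
3k+\lceil\xi(M)-\delta(M)\rceil\le B(M,k)\le Q(M,k)\le3k+\lceil\xi(M)+\delta(M)\rceil
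\end{equation}
for all sufficiently large $M$ and all $k\ge(\log_\varphi M)/\sqrt5=(0.644\ldots)\log_2M$. In particular $Q(M,k)\le B(M,k)+1$ for these $M$ and $k$. For all $M$ outside a set of natural density zero,
\begin{equation}\label{eq:exact}
Q(M,k)=B(M,k)=3k+\lceil\xi(M)\rceil\qquad\text{for every }k\ge(\log_\varphi M)/\sqrt5 .
\end{equation}
Moreover, \eqref{eq:exact} holds for $M=2^m$ for all $m$ outside a set of natural density zero.
\end{corollary}

Both statements come from a result in which Paul is not told the number of lies. Fix an integer $g\ge3$. Let $M_g(u)$ be the largest $M$ for which Paul has a single strategy such that, for every $k\ge0$, at most one candidate has position at most $k$ at time $u+gk$. We call these times \emph{deadlines}. Clearly $M^*(u+gk,k)\ge M_g(u)$ for all $k$.

Let $p=p_g$ be the solution in $(0,1/g)$ of
\begin{equation}\label{eq:p}
2^gp(1-p)^{g-1}=1 .
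\end{equation}
It exists and is unique, because the left hand side increases from $0$ on $[0,1/g]$, decreases afterwards, and equals $1$ at $p=1/2$. We have $p_3=(3-\sqrt5)/4$, so $p_g<1/4$ for every $g$. Throughout the paper
\[
q=1-p,\qquad\theta=2q,\qquad\zeta=\frac pq,\qquad t_*=\frac{u}{1-gp},\qquad
m_g(u)=(1-\zeta)\,\theta^u\sqrt{2\pi pq\,t_*}\,.
\]
Equation~\eqref{eq:p} says that $\theta^g=1/\zeta$, or equivalently that $(1+\zeta)^g=2^g\zeta$. For $g=3$ we have $\theta=\varphi$, $1-\zeta=2\varphi^{-2}$ and $pt_*=u/\sqrt5$, and therefore $m_3(u)=c_*\sqrt u\,\varphi^u$.

\begin{theorem}\label{thm:main}
For every $g\ge3$ there is a constant $C$ such that for all sufficiently large $u$,
\[
\Big(1-C\sqrt{\tfrac{\log u}{u}}\Big)m_g(u)\ \le\ M_g(u)\ \le\ \inf_{k\ge0}\frac{2^{u+gk}}{V(u+gk,k)}\ \le\ \Big(1+\frac Cu\Big)m_g(u).
\]
\end{theorem}

A code is perfect if it meets the volume bound $M\,V(n,k)\le2^n$ with equality. The theorem provides feedback codes that are asymptotically perfect and correct a linear number of errors.

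\begin{corollary}\label{cor:perfect}
Fix $g\ge3$ and let $k=\lfloor p_gn\rfloor$. As $n\to\infty$,
\[
M^*(n,k)=\Big(1-O\Big(\sqrt{\tfrac{\log n}{n}}\Big)\Big)\frac{2^n}{V(n,k)} .
\]
\end{corollary}

The substance of these results is the first inequality of Theorem~\ref{thm:main}. Its proof has three parts:
\begin{itemize}
\item Show that every state lying slightly below a certain exponential traveling wave meets all later deadlines.
\item Show that the fluid limit started from slightly fewer than $m_g(u)$ particles drops below this wave shortly before time $t_*$.
\item Give Paul a strategy that follows the fluid limit until then, unless Carole's answers bring the state below the wave earlier.
\end{itemize}

\subsection{Open questions}

\begin{itemize}
\item Does Corollary~\ref{cor:perfect} hold with $p_g$ replaced by an arbitrary fraction in $(0,p_3)$, with error $o(1)$? Our proof needs an integer-valued wave with the right leading coefficient, and we have one only for the fractions $p_g$.
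\item What is the true order of $1-M_3(u)/m_3(u)$? A smaller error term would shrink the exceptional set in Corollary~\ref{cor:exact}.
\item Our strategy asks about arbitrary sets. Is the constant $c_*$ still attained if Paul may only ask comparison questions?
\end{itemize}

\section{Upper bounds}\label{sec:upper}

The first two lemmas are due to Berlekamp~\cite{ber64,ber68}. We include the short proofs. From now on, constants and $O(\cdot)$ terms may depend on $g$.

\subsection{The volume bound}

\begin{lemma}\label{lem:volume}
Suppose that $r$ questions remain, that some candidates can absorb $e_1,e_2,\dots\ge0$ further contradictions respectively, and that Paul can win. Then $\sum_iV(r,e_i)\le2^r$.
\end{lemma}

\begin{proof}
Fix a winning strategy. For a given candidate, the sequence of answers is determined by the set of rounds in which that candidate is contradicted. So the $i$th candidate survives exactly $V(r,e_i)$ of the $2^r$ sequences. No sequence has two survivors.
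\end{proof}

\subsection{Two and three candidates}

\begin{lemma}\label{lem:translation}
If $M\ge3$ and $k\ge1$, then $Q(M,k)\ge Q(M,k-1)+3$.
\end{lemma}

\begin{proof}
Take a winning strategy with $n$ questions and $k$ lies. Follow it until the first time $\tau\ge1$ at which at most two candidates have position at most $k-1$. At time $\tau-1$ there were three such candidates, and $r=n-\tau+1\ge1$ questions remained. Lemma~\ref{lem:volume} gives $3(r+1)\le2^r$, so $r\ge4$ and $\tau\le n-3$.

If at time $\tau$ at most one candidate has position at most $k-1$, the game with $k-1$ lies is won. Otherwise there are exactly two, at positions $k-e_1$ and $k-e_2$ with $e_1,e_2\ge1$, and a third candidate is at position $k$. Hence $V(n-\tau,e_1)+V(n-\tau,e_2)<2^{n-\tau}$. Since $V(r,e)+V(r,r-1-e)=2^r$, this forces $e_1+e_2\le n-\tau-2$. Paul now asks $n-3-\tau\ge e_1+e_2-1$ questions separating the two candidates. Each answer contradicts one of them, so one of them passes position $k-1$ by time $n-3$.
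\end{proof}

\subsection{The critical deadline}

Let $P_t(l)=\binom tlp^lq^{t-l}$, which is zero unless $0\le l\le t$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
P_t(l)=\frac{1+O(1/t)}{\sqrt{2\pi pq\,t}}\qquad\text{for }|l-pt|\le1,
\end{equation}
and the maximum of $P_t$ is attained at such an $l$.

\begin{lemma}\label{lem:critical}
If $n=u+gk$ and $|k-pn|\le1$, then $2^n/V(n,k)=(1+O(1/u))\,m_g(u)$. This applies in particular to $k=\lfloor pt_*\rfloor$.
\end{lemma}

\begin{proof}
We have $2^{-n}\binom nl=\theta^{-n}\zeta^{-l}P_n(l)$ and $\theta^{-n}\zeta^{-k}=\theta^{-u}$. Thus
\[
2^{-n}V(n,k)=\theta^{-u}\sum_{i\ge0}\zeta^iP_n(k-i).
\]
For $0\le i\le\sqrt n$ the ratio $P_n(k-i-1)/P_n(k-i)=(k-i)q/((n-k+i+1)p)$ is $1+O((i+1)/n)$. So $P_n(k-i)\ge(1-Ci^2/n)P_n(k)$ for a constant $C\ge1$ and all $i\ge0$, the inequality being trivial when $Ci^2\ge n$. Also $P_n(k-i)\le\max_lP_n(l)$. By~\eqref{eq:stirling} the sum equals $(1+O(1/n))(1-\zeta)^{-1}(2\pi pqn)^{-1/2}$. Finally, $(1-gp)n=u+g(k-pn)$ gives $n=t_*+O(1)$. The last assertion follows from $k-pn=(1-gp)(k-pt_*)$.
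\end{proof}

\section{Traveling waves}\label{sec:waves}

If every question could split every position evenly, the two outcomes in~\eqref{eq:step} would coincide, and the state would solve the \emph{fluid equation}
\begin{equation}\label{eq:fluid}
F_{t+1}(l)=\tfrac12\big(F_t(l)+F_t(l-1)\big).
\end{equation}
This equation has the traveling wave solution
\[
W_t(l)=(1-\zeta)\,\theta^{\,u+gl-t},\qquad l\in\mathbb Z,
\]
of speed $1/g$. Indeed,
\begin{equation}\label{eq:Wsteps}
W_t(l-1)=\zeta W_t(l),\qquad W_{t+1}(l)=\frac{W_t(l)}{2q},\qquad W_{t+1}(l+1)=\frac{W_t(l)}{2p},
\end{equation}
and $(1+\zeta)/2=1/(2q)$. The normalization is such that $\sum_{l\le k}W_{u+gk}(l)=1$ for every $k$.

Call a state \emph{safe at time $t$} if, starting from it at time $t$, Paul can ensure the following: for every integer $k$ with $u+gk\ge t$, at most one particle has position at most $k$ at time $u+gk$. A state below a safe state is safe. The aim of this section is the next proposition.

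\begin{proposition}\label{prop:wave}
There are constants $K\ge1$ and $\eta\in(0,1]$, depending only on $g$, with the following property. If a state $x$ satisfies
\[
x(l)\le W_t(l)\big(1-KW_t(l)^{-\eta}\big)\qquad\text{whenever }x(l)>0,
\]
then $x$ is safe at time $t$.
\end{proposition}

The proof uses a family of states that is closed under suitable questions. For $g=3$ these are the columns of Berlekamp's table~\cite{ber64,ber68}, and the construction for larger $g$ is the analogous one. We claim no novelty for the states. We derive them in full because we need their exact leading coefficient.

\subsection{An integer-valued wave}

Define
\[
D(z)=\frac{(1+z)^g-2^gz}{1-z}=1-\sum_{i=1}^{g-1}d_iz^i,\qquad d_i=\sum_{r>i}\binom gr,\qquad R(z)=\frac{1-(g-1)z}{D(z)} .
\]
All $d_i$ are positive, and $d_1=2^g-g-1\ge g-1$. Therefore
\[
R=1+\frac{(d_1-g+1)z+d_2z^2+\dots+d_{g-1}z^{g-1}}{D}
\]
is a power series with non-negative integer coefficients and constant term $1$. Set
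\begin{align}
A_j&=2^{g-j}(1+z)^{j-1}R,&&1\le j\le g,\label{eq:Abase}\\
A_j-1&=z\sum_{i=1}^{g-1}(A_{j-i}-1),&&j>g.\label{eq:Arec}
\end{align}
For example, when $g=3$ the coefficients of $A_1,\dots,A_4$ begin with $(4,8,36,152)$, $(2,6,22,94)$, $(1,4,14,58)$ and $(1,1,10,36)$.

Equation~\eqref{eq:Arec} also holds for $j=g$. To see this, sum the geometric series:
\[
A_g-z\sum_{j=1}^{g-1}A_j=R\Big((1+z)^{g-1}-2z\,\frac{2^{g-1}-(1+z)^{g-1}}{1-z}\Big)=RD=1-(g-1)z .
\]
By induction on $j$, the series $A_j-1$ has non-negative integer coefficients and is divisible by $z^{\lfloor(j-1)/(g-1)\rfloor}$.

\begin{lemma}\label{lem:table}
For all $\ell\in\mathbb Z$ and $j\ge1$, the state $z^\ell A_j$ is safe at time $u+g\ell+j-g$.
\end{lemma}

\begin{proof}
Put $b_j=(A_j-A_{j+1})/(1-z)$ and $a_j=A_j-b_j$. We first check that this is a question. For $j<g$ we have $a_j=b_j=A_j/2$, which has non-negative integer coefficients by~\eqref{eq:Abase}. For $j\ge g$, equation~\eqref{eq:Arec} at $j$ and at $j+1$ gives
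\[
b_j=z\sum_{i=1}^{g-1}b_{j-i},\qquad
a_j=\frac{A_{j+1}-zA_j}{1-z}=1+\frac z{1-z}\sum_{i=1}^{g-2}(A_{j-i}-1).
\]
So $a_j$ and $b_j$ have non-negative integer coefficients for all $j$.

One outcome of the question is $a_j+zb_j=A_{j+1}$, and the other is $(1+z)A_j-A_{j+1}$. For $j<g$ the second outcome is again $A_{j+1}$. For $j\ge g$ it is $zA_{j-g+1}$, because~\eqref{eq:Arec} gives $A_{j+1}-A_j=z(A_j-A_{j-g+1})$. Thus the pair $(\ell,j)$ moves to $(\ell,j+1)$ or to $(\ell+1,j-g+1)$. In either case $u+g\ell+j-g$ increases by one, so it remains equal to the current time.

At time $u+gk$ we therefore have $j=gm$, where $m=k-\ell+1\ge1$. Since $gm-1\ge(g-1)m$, the series $A_{gm}-1$ is divisible by $z^m$. Hence $z^\ell A_{gm}$ has exactly one particle at positions up to $\ell+m-1=k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wave}}

The number $\zeta$ is a simple root of $D$. Every other root has larger modulus, since by the triangle inequality $\sum_id_iz^i=1$ and $|z|\le\zeta$ force $z=\zeta$. Differentiating $(1-z)D(z)$ at $\zeta$ and using $(1+\zeta)^g=2^g\zeta$, we find
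\[
(1-\zeta)D'(\zeta)=g(1+\zeta)^{g-1}-2^g=-\,2^g\,\frac{1-(g-1)\zeta}{1+\zeta}.
\]
By partial fractions there is $\kappa<1$ such that, for $1\le j\le g$, the coefficient of $z^i$ in $A_j$ is $(1+O(\kappa^i))\,\omega_j\zeta^{-i}$, where
\[
\omega_j=\frac{2^{g-j}(1+\zeta)^{j-1}\big(1-(g-1)\zeta\big)}{-\zeta D'(\zeta)}=\frac{1-\zeta}{\zeta}\Big(\frac{1+\zeta}2\Big)^j=(1-\zeta)\,\theta^{g-j}.
\]

Given $t$, choose $\ell\in\mathbb Z$ and $1\le j\le g$ with $t=u+g\ell+j-g$, and let $X=z^\ell A_j$. Then $W_t(\ell+i)=\omega_j\zeta^{-i}$. Take $\eta\in(0,1]$ with $\zeta^\eta\ge\kappa$. For a suitable $K\ge1$ we obtain
\[
X(l)\ge W_t(l)\big(1-KW_t(l)^{-\eta}\big)\qquad\text{for all }l\ge\ell.
\]
For $l<\ell$ we have $W_t(l)\le\omega_j\zeta<1$, so the hypothesis of the proposition forces $x(l)=0$. Hence $x\le X$, and $X$ is safe at time $t$ by Lemma~\ref{lem:table}. \qed

\section{Fluid limit}\label{sec:fluid}

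This section contains the proof of the lower bound in Theorem~\ref{thm:main}. After fixing notation in Section~\ref{sec:prelim}, we state two intermediate results in Section~\ref{sec:steps} and deduce the theorem from them. They are proved in Sections~\ref{sec:estimates} and~\ref{sec:steering}. The other statements of Section~\ref{sec:results} are derived in Section~\ref{sec:consequences}.

\subsection{Preliminaries}\label{sec:prelim}

The solution of~\eqref{eq:fluid} that starts from $M$ particles at the origin is $N_t(l)=M2^{-t}\binom tl$. It satisfies
\begin{equation}\label{eq:ratio}
\frac{N_t(l)}{W_t(l)}=\mu P_t(l),\qquad\text{where }\mu=\frac{M}{(1-\zeta)\theta^u}.
\end{equation}
This identity explains the formula for $m_g(u)$. The ratio has a peak near $l=pt$, of height about $\mu/\sqrt{2\pi pqt}$, which decreases with time. The edge of the wave, where $W_t$ is of order one, is near $l=(t-u)/g$, and it reaches the peak at time $t_*$. The height of the peak is then asymptotically $M/m_g(u)$.

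We now choose the constants, in the following order. Let $K$ and $\eta$ be as in Proposition~\ref{prop:wave}, and let
\[
C_1=\max\Big\{\frac3{1-\zeta},\ 2\sqrt{\frac2{1-gp}}\Big\},\qquad\lambda_*=\frac1{4C_1}.
\]
Choose $\sigma>0$ so small that
\begin{equation}\label{eq:sigma}
\sigma\le\min\{\tfrac12,\eta\},\qquad K2^{-\eta/\sigma}\le\tfrac12,\qquad2(2^\sigma-1)\le\frac{\lambda_*}{2C_1}.
\end{equation}
The constants $L$ and $C_0$ will be supplied by Lemma~\ref{lem:estimates}. Put
\[
\beta=u^{-4/\sigma},\qquad t_0=\lfloor u/2\rfloor,\qquad t_1=\big\lfloor t_*-L\sqrt{u\log u}\big\rfloor,\qquad\eps=C_0\sqrt{\frac{\log u}u}.
\]
Let $M$ be the largest multiple of $2^{t_0}$ that does not exceed $(1-\eps)m_g(u)$. Since $\theta>3/2>\sqrt2$, we have $M\ge(1-2\eps)m_g(u)$ for large $u$. In place of $N_t$ we work with
\[
F_t=N_t+\beta W_t,
\]
which also solves~\eqref{eq:fluid}. From here on $u$ is assumed to be sufficiently large.

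\subsection{Main steps of the proof}\label{sec:steps}

The first step collects what we need to know about the fluid profile.

\begin{lemma}\label{lem:estimates}
The constants $L$ and $C_0$ can be chosen so that the following hold for $t_0\le t\le t_1$.
\begin{enumerate}
\item[(a)] $F_t\le C_1W_t$, and $F_{t_1}\le(1-3/u)W_{t_1}$.
\item[(b)] If $W_t(l)\le1/\beta$, then $F_t(l)\le2\beta W_t(l)$.
\item[(c)] $\sum_{i\le l}F_t(i)\le C_1F_t(l)$ for every $l$.
\end{enumerate}
\end{lemma}

The second step is the strategy. Paul divides the particles into \emph{regular} ones and \emph{strays}. We write $y_t$ and $s_t$ for the corresponding parts of the state $x_t=y_t+s_t$, and we measure the strays by
\[
Z_t=\sum_l\frac{s_t(l)}{W_t(l)}.
\]

\begin{proposition}\label{prop:steering}
Starting with $M$ candidates, Paul can play so that, whatever the answers, there are a time $\tau\in[t_0,t_1]$ and numbers $\lambda_t>0$ with
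\begin{equation}\label{eq:invariant}
y_t\le\lambda_tF_t\qquad\text{and}\qquad\lambda_t+4Z_t^\sigma\le1+\frac1u\qquad\text{for }t_0\le t\le\tau,
\end{equation}
and such that $\lambda_\tau\le\lambda_*$ or $\tau=t_1$. Paul knows at time $\tau$ that this time has been reached.
\end{proposition}

The second inequality in~\eqref{eq:invariant} says that Carole can increase the weight of the strays only at the expense of the regular particles. Let us record two consequences of~\eqref{eq:invariant}, valid at any time $t\in[t_0,t_1]$ at which it holds. First, $\lambda_t\le2$, so a position holding a regular particle has $F_t(l)\ge1/2$. By Lemma~\ref{lem:estimates}(b),
\begin{equation}\label{eq:regular}
y_t(l)>0\quad\Longrightarrow\quad W_t(l)\ge\frac1{4\beta}.
\end{equation}
Second, $Z_t\le2^{-1/\sigma}\le1/4$ and $s_t\le Z_tW_t$. Together with~\eqref{eq:regular} this gives
\begin{equation}\label{eq:occupied}
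x_t(l)>0\quad\Longrightarrow\quad W_t(l)\ge2^{1/\sigma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second and third inequalities follow from Lemmas~\ref{lem:volume} and~\ref{lem:critical}. For the first, it suffices to show that Paul can meet all deadlines with $M$ candidates. He follows Proposition~\ref{prop:steering} until time $\tau$.

There is no deadline before time $t_0$. At a deadline $t=u+gk\le\tau$, every $l\le k$ has $W_t(l)<1$, so by~\eqref{eq:occupied} no particle is at a position $l\le k$. It remains to show that $x_\tau$ is safe at time $\tau$. We verify the hypothesis of Proposition~\ref{prop:wave} at an occupied position $l$, writing $w=W_\tau(l)$. By~\eqref{eq:occupied} and~\eqref{eq:sigma},
\[
w(1-Kw^{-\eta})\ge w/2 .
\]

If $\lambda_\tau\le\lambda_*$, then Lemma~\ref{lem:estimates}(a) gives $x_\tau(l)\le(C_1\lambda_*+Z_\tau)w\le w/2$, as required. If $y_\tau(l)=0$, then $x_\tau(l)\le Z_\tau w\le w/2$ as well.

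In the remaining case $\tau=t_1$ and $y_\tau(l)>0$. By~\eqref{eq:regular} and $\sigma\le\eta$ we have $Kw^{-\eta}\le K(4\beta)^\eta\le1/u$. Moreover $Z_\tau\le Z_\tau^\sigma\le4(1-3/u)Z_\tau^\sigma$. Lemma~\ref{lem:estimates}(a) and~\eqref{eq:invariant} now yield
\[
\frac{x_\tau(l)}w\le\Big(1-\frac3u\Big)\lambda_\tau+Z_\tau\le\Big(1-\frac3u\Big)\Big(1+\frac1u\Big)\le1-\frac1u\le1-Kw^{-\eta}.
\]
So $x_\tau$ is safe, and $M_g(u)\ge M\ge(1-2\eps)m_g(u)$.
\end{proof}

\subsection{Estimates for the fluid profile}\label{sec:estimates}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
By~\eqref{eq:ratio} we have $F_t/W_t=\mu P_t+\beta$, and by the choice of $M$ we have $\mu\le(1-\eps)\sqrt{2\pi pqt_*}=O(\sqrt u)$. We use Hoeffding's inequality in the form $P_t(l)\le\exp(-2(l-pt)^2/t)$.

We start with (b), which determines $L$. If $W_t(l)\le1/\beta$, then $u+gl-t\le C\log u$, where $C$ depends only on $g$ and $\sigma$. Hence
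\[
g(pt-l)\ge(1-gp)(t_*-t)-C\log u\ge\tfrac12(1-gp)L\sqrt{u\log u}.
\]
Since $t\le t_*$, it follows that $P_t(l)\le u^{-cL^2}$ with $c>0$ depending only on $g$. Fix $L$ with $cL^2\ge1+4/\sigma$. Then $\mu P_t(l)\le\beta$, which is (b).

For (a), estimate~\eqref{eq:stirling} gives
\[
\frac{F_t(l)}{W_t(l)}\le(1-\eps)\big(1+O(1/u)\big)\sqrt{t_*/t}+\beta .
\]
As $t_*/t_0\to2/(1-gp)$, the right hand side is at most $C_1$. Also $\sqrt{t_*/t_1}=1+O(L\sqrt{\log u/u})$. So at $t=t_1$ the right hand side is at most $1-3/u$, provided that $C_0$ is large enough in terms of $L$.

For (c), note that $\sum_{i\le l}W_t(i)=W_t(l)/(1-\zeta)$. Let $l_0=\lfloor t/3\rfloor$. For $1\le i\le l_0$ we have $N_t(i-1)/N_t(i)=i/(t-i+1)\le1/2$. Hence $\sum_{i\le l}N_t(i)\le2N_t(l)$ when $l\le l_0$, and (c) follows for such $l$. Since $p<1/4$, Hoeffding's inequality shows that $P_t(i)$ is exponentially small in $u$ for $i\ge l_0$. So $N_t(i)\le\beta W_t(i)$ for these $i$. For $l>l_0$ this gives
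\[
\sum_{i\le l}N_t(i)\le2N_t(l_0)+\sum_{l_0<i\le l}N_t(i)\le2\beta\sum_{i\le l}W_t(i),
\]
and therefore $\sum_{i\le l}F_t(i)\le3\beta W_t(l)/(1-\zeta)\le C_1F_t(l)$.
\end{proof}

\subsection{Steering along the fluid profile}\label{sec:steering}

We first describe a biased way of splitting the fluid. It changes the amplitude of the profile and leaves its shape exactly as in~\eqref{eq:fluid}.

\begin{lemma}\label{lem:bias}
Let $t_0\le t\le t_1$, $\lambda>0$ and $0\le\Delta\le\lambda/(2C_1)$. There are non-negative real sequences $\alpha,\alpha'$ with $\alpha+\alpha'=\lambda F_t$ such that, for all $l$,
\[
\alpha(l)+\alpha'(l-1)=(\lambda-\Delta)F_{t+1}(l),\qquad\alpha'(l)+\alpha(l-1)=(\lambda+\Delta)F_{t+1}(l).
\]
\end{lemma}

\begin{proof}
Let $G(l)=\sum_{i\le l}F_{t+1}(i)$. By~\eqref{eq:fluid} and Lemma~\ref{lem:estimates}(c), $G(l)\le\sum_{i\le l}F_t(i)\le C_1F_t(l)$. Hence
\[
\alpha=\tfrac\lambda2F_t-\Delta G\qquad\text{and}\qquad\alpha'=\tfrac\lambda2F_t+\Delta G
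\]
are non-negative. The two identities follow from~\eqref{eq:fluid} and $G(l)-G(l-1)=F_{t+1}(l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steering}]
Paul labels the candidates with binary strings of length $t_0$, using each string equally often, and asks for the $t_0$ bits of the label. Whatever the answers, the state at time $t_0$ is $N_{t_0}\le F_{t_0}$. He declares all particles regular and sets $\lambda_{t_0}=1$.

Let $\tau$ be the first time $t\ge t_0$ at which $\lambda_t\le\lambda_*$ or $t=t_1$. We show by induction that up to time $\tau$ Paul can maintain $\lambda_t>0$, $y_t\le\lambda_tF_t$, and
\begin{equation}\label{eq:induction}
\lambda_t+4Z_t^\sigma\le1+(t-t_0)u^{-3}.
\end{equation}
Since $t_1-t_0\le u^2$, this implies~\eqref{eq:invariant}. Suppose that these properties hold at a time $t<\tau$, so that $\lambda_t>\lambda_*$.

\emph{The bias.} Put
\[
\gamma=\frac{4\beta}{1-\zeta},\qquad\bar Z=Z_t+\gamma,\qquad\Delta=4\big((2q)^\sigma-1\big)\bar Z^\sigma .
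\]
We have $\bar Z^\sigma\le Z_t^\sigma+\gamma^\sigma$, and $4\gamma^\sigma\le u^{-3}$ because $\beta^\sigma=u^{-4}$. Hence
\begin{equation}\label{eq:Zbar}
\lambda_t+4\bar Z^\sigma\le1+(t+1-t_0)u^{-3}\le2 .
\end{equation}
By~\eqref{eq:sigma}, it follows that $0\le\Delta\le2(2^\sigma-1)\le\lambda_t/(2C_1)$. Let $\alpha,\alpha'$ be given by Lemma~\ref{lem:bias} with $\lambda=\lambda_t$.

\emph{The question.} The integer $y_t(l)$ is at most $\alpha(l)+\alpha'(l)$, so
\[
y_t(l)\le\lfloor\alpha(l)\rfloor+\lfloor\alpha'(l)\rfloor+1 .
\]
Paul can therefore divide the regular particles at $l$ into a first group of size at most $\alpha(l)$, a second group of size at most $\alpha'(l)$, and at most one leftover particle. The leftover particles become strays. By~\eqref{eq:regular} they sit at positions where $W_t(l)\ge1/(4\beta)$. Summing a geometric series, we see that they add at most $\gamma$ to the weight of the strays, which is now at most $\bar Z$. Paul asks about the set consisting of all the first groups and all the strays.

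\emph{The answer is yes.} The first groups stay and the second groups jump. Lemma~\ref{lem:bias} gives $y_{t+1}\le\lambda_{t+1}F_{t+1}$ with $\lambda_{t+1}=\lambda_t-\Delta>0$. The strays stay, so $Z_{t+1}\le2q\bar Z$ by~\eqref{eq:Wsteps}. Thus
\[
\lambda_{t+1}+4Z_{t+1}^\sigma\le\lambda_t-\Delta+4(2q)^\sigma\bar Z^\sigma=\lambda_t+4\bar Z^\sigma .
\]

\emph{The answer is no.} The first groups jump and the second groups stay. Now $y_{t+1}\le\lambda_{t+1}F_{t+1}$ with $\lambda_{t+1}=\lambda_t+\Delta$. The strays jump, so $Z_{t+1}\le2p\bar Z$ by~\eqref{eq:Wsteps}. By concavity $(2q)^\sigma+(2p)^\sigma\le2$, and therefore
\[
\lambda_{t+1}+4Z_{t+1}^\sigma\le\lambda_t+4\big((2q)^\sigma+(2p)^\sigma-1\big)\bar Z^\sigma\le\lambda_t+4\bar Z^\sigma .
\]

In both cases~\eqref{eq:Zbar} gives~\eqref{eq:induction} at time $t+1$.
\end{proof}

\subsection{The number of questions}\label{sec:consequences}

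In the first two proofs below $g=3$, so that $pt_*=u/\sqrt5$. The letter $M$ again denotes an arbitrary number of candidates.

\begin{proof}[Proof of Theorem~\ref{thm:ulam}]
The lower bound follows from $M^*(3k+u,k)\ge M_3(u)$ and Theorem~\ref{thm:main}. For the upper bound let $i=\lfloor u/\sqrt5\rfloor\le k$, and suppose that Paul wins with $M\ge3$ candidates, $k$ lies and $3k+u$ questions. Applying Lemma~\ref{lem:translation} $k-i$ times, we see that he also wins with $i$ lies and $3i+u$ questions. Lemmas~\ref{lem:volume} and~\ref{lem:critical} give $M\le(1+O(1/u))m_3(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Write $\xi=\xi(M)$ and $\delta=\delta(M)$. For integers $u=\xi+O(1)$,
\[
\log_\varphi\frac{m_3(u)}M=u-\xi+O\Big(\frac{\log\log M}{\log M}\Big).
\]
Take the constant in $\delta$ sufficiently large. For $u=\lceil\xi+\delta\rceil$, Theorem~\ref{thm:main} then gives $M_3(u)\ge M$, so $Q(M,k)\le3k+u$.

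Next let $u=\lceil\xi-\delta\rceil-1$ and $i=\lfloor u/\sqrt5\rfloor$. Since $u<\log_\varphi M$, we have $i\le k$. By Lemma~\ref{lem:critical}, $M\,V(3i+u,i)>2^{3i+u}$. The ratio $2^n/V(n,i)$ is non-decreasing in $n$, so the $i$th term in~\eqref{eq:B} is at least $3k+u+1$. This proves~\eqref{eq:sandwich}.

The outer terms of~\eqref{eq:sandwich} differ by at most one. Both equal $3k+\lceil\xi\rceil$ unless $\xi(M)$ is within $\delta(M)$ of an integer. On an interval $[X,2X]$ the function $\xi$ varies by $O(1)$ and has derivative of order $1/X$. So the interval contains $O(X\delta(X)+1)$ exceptional integers $M$, and the exceptional set has density zero.

Finally, $\xi(2^{m+1})-\xi(2^m)$ converges to $\log_\varphi2$. This number is irrational, since every positive integer power of $\varphi$ is irrational. A sequence whose consecutive differences converge to an irrational number is uniformly distributed modulo one (Kuipers and Niederreiter~\cite[Chapter~1, Theorem~3.3]{kn}). As $\delta(2^m)\to0$, the exceptional exponents $m$ have density zero.
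\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perfect}]
Let $u=n-gk$, which equals $(1-gp)n+O(1)$. By Lemma~\ref{lem:volume},
\[
M_g(u)\le M^*(n,k)\le\frac{2^n}{V(n,k)} .
\]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:critical}, both ends are $(1+O(\sqrt{\log n/n}))\,m_g(u)$.
\end{proof}

\end{document}
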